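\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bG}{\mathbb G}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
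\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\oM}{\overline{M}}
\newcommand{\cq}{/\!/}

\title{Deformations of weighted stable hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each weight $b$, Alexeev has constructed a projective scheme $\oM_b$ with a family of stable pairs. Its fibres
include all limits of weighted hyperplane arrangements, and in general other pairs as well. We prove that this family is
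universal for arbitrary flat deformations, for every weight and over the integers. We then determine exactly the weights
for which $\oM_b$ is a union of connected components of Koll\'ar's moduli stack of stable pairs, both as a set and as a
scheme. The two answers are different, and each is an explicit numerical condition on $b$.
\end{abstract}

\section{Introduction}

Fix integers $n>k\ge 2$. An arrangement of $n$ general hyperplanes in $\bP^{k-1}$ is a stable pair, and one would like to
know the part of the moduli space of stable pairs in which it lies. Hacking \cite{H} showed that the stable limits of such
arrangements correspond bijectively to the points of Kapranov's Chow quotient $C_{k,n}$ \cite{Kap}. He assumed inversion
of adjunction, which was later proved by Kawakita \cite{Kaw}. His theorem is a statement about sets, about smoothable
pairs, and about boundary divisors with coefficient~$1$.

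Hacking, Keel and Tevelev \cite{HKT} enlarged $C_{k,n}$ to a projective scheme, in general reducible, and embedded it as a
closed substack of the moduli stack of stable pairs. They asked whether it is a connected component
\cite[Section~3.4]{HKT}. Alexeev \cite{A2}, \cite{A3} extended the construction to pairs $(X,\sum b_iD_i)$ with an
arbitrary weight $b=(b_1,\ldots,b_n)$. He obtained a projective scheme $\oM_b$ over $\bZ$ with a family of pairwise
non-isomorphic stable pairs, which we call \emph{stable arrangements} of weight $b$.

We find all flat deformations of stable arrangements, and decide for every weight whether $\oM_b$ is open in the moduli
stack of stable pairs. For $C\subset[n]=\{1,\ldots,n\}$ write $b(C)=\sum_{i\in C}b_i$. Call $B\subset[n]$ \emph{light} if
$b(B)\le1$ and there are a set $C\supset B$ and an integer $r$ such that
\begin{equation}\label{light}
2\le r\le k-1,\qquad b(C)>r,\qquad b([n]\setminus C)>k-r .
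\end{equation}

\begin{thm}\label{introthm}
Every flat deformation of a stable arrangement $(X,D_1,\ldots,D_n)$ of weight $b$, in any characteristic or in mixed
characteristic, is induced by a unique map to $\oM_b$. Over $\bC$, the scheme $\oM_b$ is a closed substack of Koll\'ar's
stack $\cK_b$ of marked stable pairs. Its support is a union of connected components of $\cK_b$ if and only if no light
set contains two disjoint nonempty subsets of the same weight. It is an open substack if and only if no light set has
more than one element.
\end{thm}

The first assertion requires neither smoothability nor a $\bQ$-Gorenstein condition. The other assertions have exceptions
because, in Koll\'ar's families, the divisors $D_i$ need not vary flatly. The set-theoretic exceptions lie on finitely many
hyperplanes in the space of weights, whereas extra nilpotents can occur on open sets of weights. There are no exceptions if
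all $b_i>1/2$. The question of Hacking, Keel and Tevelev concerns the single weight $(1,\ldots,1)$.

In \cite{H} and \cite{HKT} a pair is studied through its log canonical forms, normalised by their residues at the points
$D_{i_1}\cap\cdots\cap D_{i_{k-1}}$. For general weights the $D_i$ may coincide, these points are not available, and we
argue differently. A torus bundle $Y$ over a blowup of $X$ maps smoothly to a union $Z$ of torus orbits in the
Grassmannian. This smoothness is an observation of Lafforgue, who studied families in which such a toric structure is part
of the data \cite[Ch.~5]{L}. We show that every deformation of $Y$ induces one of $Z$, a costability statement in the sense
of Horikawa \cite{Ho}. The main obstruction is a collection of rational functions on linear spaces, with poles along the
hyperplanes $z_i=0$. Suppose there is a pole, and choose one along which as few of these hyperplanes as possible coincide. A weight
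computation in $T^1$, in the spirit of Altmann and Christophersen \cite{AC}, then gives a contradiction. The comparison with
$\cK_b$ reduces to the study of two surface singularities.

Here is an exceptional weight. Take eight lines in $\bP^2$, each of weight $1/2$. One stable limit is the union of a plane
and a surface $\mathbb F_1$, glued along a line and the negative section. Each of $D_1,\ldots,D_5$ consists of a line in the
plane and a fibre of $\mathbb F_1$ meeting it, and $D_6,D_7,D_8$ are sections of $\mathbb F_1$. Exchange the labels $1$ and
$2$ on the plane only. The result is a marked stable pair, and in general it is not a stable arrangement, because the two halves of
$D_1$ no longer meet. It specialises to a stable arrangement when $D_1$ and $D_2$ come together. The theorem says that
$\oM_b$ fails to be open as a set only if an exchange of this kind is possible.

\section{Statement of the Main Theorem}

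A \emph{weight} is a vector $b\in\bQ^n$ with $0<b_i\le1$ and $b([n])>k$. A \emph{stable pair} of weight $b$ is a
connected projective scheme $X$ with Weil divisors $D_1,\ldots,D_n$ such that $(X,\sum b_iD_i)$ is semi log canonical and
$K_X+\sum b_iD_i$ is ample. We first recall Alexeev's construction.

\begin{notn}
The torus $T=\bG_m^n$ acts on $\bA^n$, and the coordinate $z_i$ has weight $e_i$. Let $G=G(k,n)$ be the Grassmannian, $\cS$
and $\cQ$ its tautological subbundle and quotient bundle, and $\bE\subset G\times\bA^n$ the total space of $\cS$. The
Pl\"ucker coordinate $p_I$ has weight $e_I=\sum_{i\in I}e_i$. Put
$$\Delta_b=\{x\in\bR^n \mid x([n])=k,\ 0\le x_i\le b_i\},$$
and let $\Delta_b^\circ$ be its relative interior. Let $G_b$ be $\Proj$ of the subring of the Pl\"ucker ring formed by the
weights in the cone over $\Delta_b$. The GIT quotient
$$\bE\cq_bT=\Proj\textstyle\bigoplus_r H^0(\bE,\cO(r))_{rb}$$
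is a closed subscheme of $G_b$; an element $f$ of degree $r$ and weight $a$ restricts to $fz^{rb-a}$.
\end{notn}

\begin{defn}
The scheme $\oM_b$ parametrises flat families of $T$-invariant subschemes $Z_b\subset G_b$ whose geometric fibres are stable
toric varieties with polytope $\Delta_b$. Such a fibre is reduced, and its coordinate ring has dimension $1$ in each weight
$a\in r\Delta_b\cap\bZ^n$. The associated pair is $X=Z_b\cap(\bE\cq_bT)$, with $D_i\subset X$ cut out by the quotient of
$(z_i=0)$. Over an algebraically closed field, $(X,D_1,\ldots,D_n)$ is called a \emph{stable arrangement} of weight $b$. We
write $(\cX^u,\cD^u_i)$ for the family over $\oM_b$.
\end{defn}

By \cite[Theorem~1.1]{A2}, $\oM_b$ is projective over $\bZ$, the schemes $\cX^u$ and $\cD_i^u$ are flat over it, the fibres are
stable pairs of dimension $k-1$, and the relative log canonical divisor is $\bQ$-Cartier. The log canonical arrangements in
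$\bP^{k-1}$ form an open subscheme. For $b=(1,\ldots,1)$ its closure is $C_{k,n}$ \cite{HKT}.

\begin{defn}
Let $\cK_b$ be the stack over $\bC$ of marked stable pairs of weight $b$, dimension $k-1$ and volume $(b([n])-k)^{k-1}$
\cite[Ch.~8]{Ko2}. An object is a flat projective morphism $\cX\to S$ with K-flat relative Mumford divisors
$\cD_1,\ldots,\cD_n$, such that the fibres are stable pairs and $K_{\cX/S}+\sum b_i\cD_i$ is $\bQ$-Cartier.
\end{defn}

The stack $\cK_b$ is separated and of finite type. A relative Mumford divisor is the closure of a relative Cartier divisor
defined outside a set of codimension $\ge2$ in each fibre, where each fibre is required to be smooth at the generic points of its
divisor. Embedded points are discarded after base change. We need only the following properties of K-flatness
\cite{Ko1}, \cite[Ch.~7]{Ko2}. It holds for flat divisors, for sums of K-flat divisors, and for all relative Mumford divisors
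over a reduced base. A K-flat divisor is Cartier wherever $\cX\to S$ is smooth.

\begin{thm}[Main Theorem]\label{mainthm}
Let $b$ be any weight.
\begin{enumerate}
\item Let $S$ be a Noetherian scheme, $\cX\to S$ a flat projective morphism, and $\cD_1,\ldots,\cD_n\subset\cX$ closed
subschemes flat over $S$. The set $S^0\subset S$ of points whose geometric fibre is a stable arrangement of weight $b$ is
open. Over $S^0$ the family is isomorphic to the pullback of $(\cX^u,\cD_i^u)$ under a morphism $S^0\to\oM_b$. The morphism
and the isomorphism are unique.
\item The morphism $\iota\colon\oM_b\otimes\bC\to\cK_b$ is a closed immersion.
\item The image of $\iota$ is, as a set, a union of connected components of $\cK_b$ if and only if no light set contains
disjoint nonempty subsets $I,I'$ with $b(I)=b(I')$.
\item The morphism $\iota$ is an open immersion if and only if every light set has at most one element.
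\end{enumerate}
\end{thm}

\section{The structure of a stable arrangement}

In this section and the next two, we fix an algebraically closed field $\kappa$ and a point $[Z_b]\in\oM_b(\kappa)$, with
associated pair $(X,D_1,\ldots,D_n)$. Let $\cI_i$ be the ideal sheaf of $D_i$.

\subsection{Matroid polytopes}

Let $M=\{m\in\bZ^n\mid m([n])=0\}$. The vectors $e_j-e_i$ with $i\ne j$ are called \emph{roots}. Over the chart
$(p_J\ne0)\subset G$, the bundle $\bE$ has equations $z_j=\sum_{i\in J}x_{ij}z_i$ for $j\notin J$. The $x_{ij}$ are
coordinates on the chart, and $x_{ij}$ has weight $e_j-e_i$.

For $V\in G(\kappa)$ the linear forms $z_i|_V$ define a matroid, with polytope
$$P_V=\conv\{e_I\mid p_I(V)\ne0\}=\{x\ge0\mid x([n])=k,\ x(C)\le\rk C\text{ for all }C\}.$$
We apply matroid terminology to $P=P_V$, and identify a basis $J$ with the vertex $e_J$. The edges of $P$ are parallel to roots
\cite{GGMS}. Every lattice point of $rP$ is a sum of $r$ vertices \cite{W}, so the orbit closure of $V$ is the normal toric
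variety of $P$. The connected components of the matroid are called the \emph{blocks} of $P$. The linear space
$\langle P\rangle$ parallel to $P$ is defined by $m(B)=0$ for all blocks $B$. For a face $F\subset P$, let $\Cone_FP$ be the
cone generated by $P-F$.

The second part of the next lemma adapts a standard argument for toric Hilbert schemes \cite{PS}.

\begin{lem}\label{roots}
\begin{enumerate}
\item Let $\sigma$ be a cone generated by roots. Each $m\in\sigma\cap M$ is a sum of roots $e_j-e_i\in\sigma$ with
$m_i<0<m_j$.
\item Let $R$ be a graded quotient of a polynomial ring whose variables have roots as weights. Suppose $\dim R_m=1$ for all
$m$ in the monoid generated by these roots. Then the relations of $R$ are generated in weights with all coordinates in
$\{0,\pm1\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Regard the roots as arcs of a directed graph on $[n]$. In (1), $m$ is the boundary of a nonnegative flow, which can be taken to be
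integral. Decompose the flow into directed cycles and paths from sources to sinks.

In (2), let $R'$ be defined by the relations in the stated weights. Consider two monomials of the same weight, both nonzero in
$R'$. The difference of their exponents is a circulation. Decomposing it into simple cycles $\gamma$, without cancellation, we
write the monomials as $x^w\prod x^{\gamma^+}$ and $x^w\prod x^{\gamma^-}$, where $\gamma^\pm$ are the forward and backward arcs
of $\gamma$. The common weight of $x^{\gamma^+}$ and $x^{\gamma^-}$ has coordinates in $\{0,\pm1\}$, so they are proportional in
$R'$. Hence $\dim R'_m\le1$ for all $m$, and $R'=R$.
\end{proof}

\subsection{Local structure}\label{local}

We use three standard facts about a stable toric variety with convex support (\cite[Section~2.3]{A1},
\cite[Sections~3.2 and~4.2]{HKT}). It is Cohen--Macaulay. Its functions are the tuples of functions on the components which
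agree on the strata of codimension $1$. Its dualising sheaf is equivariantly isomorphic to the ideal of the toric boundary.

The subspaces $V$ such that $P_V$ meets $\Delta_b^\circ$ form an open subscheme $G^\circ$ of both $G$ and $G_b$. Put
$Z=Z_b\cap G^\circ$, the complement of the toric boundary of $Z_b$. It is a finite union of orbits $O_P$. Their polytopes $P$ are
called \emph{cells}, and the relative interiors of the cells partition $\Delta_b^\circ$. Cells have no loops. Cells of
codimension $0$ and $1$ are called \emph{chambers} and \emph{walls}. Let $Z_P$ be the closure of $O_P$ in $Z$.

Let $\overline Z$ be the closure of $Z$ in $G$. Then $X=\bE|_{\overline Z}\cq_bT$. A point $(V,z)$ is $b$-semistable if and only if
\begin{equation}\label{ss}
\text{there is $y\in P_V$ with $y\le b$, and $y_i=b_i$ whenever $z_i=0$.}
\end{equation}

Let $F=P_V$ for some $V\in\overline Z$, and let $y\in\Delta_b$ be a rational point of the relative interior of $F$. Let
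$G_F\subset G$ be the affine open set on which $p_I\neq0$ for all vertices $I$ of $F$, and let $R$ be the ring of
$\overline Z\cap G_F$. For divisible $r$, the coordinate ring of $\overline Z$ has dimension $1$ in weight $ry$, and is spanned there
by a monomial involving all the vertices of $F$. Therefore the components of $\Spec R$ correspond to the chambers $P\ni y$, each
of these has $F$ as a face, and the component is the toric variety of $\Cone_FP$. Moreover $R_m=\kappa\chi^m$ has dimension $1$
for all $m\in M$ in the tangent cone of $\Delta_b$ at $y$. The ring $R$ has units of all weights in $\langle F\rangle\cap M$.

If $F$ is a cell, we may take $y\in\Delta_b^\circ$. Then $\Spec R$ is the open set
$$U_F=\textstyle\bigcup_{P\supset F}O_P\subset Z,$$
and the cones $\Cone_FP$ cover $M_\bR$.

Now let $x\in X$ be a closed point, and let $(V,z)$ lie in the closed semistable orbit over $x$. Put $F=P_V$ and
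$N=\{i\mid z_i=0\}=\{i\mid x\in D_i\}$. We call $(F,N)$ the \emph{type} of $x$. Let $c$ be the number of blocks of $F$ not
contained in $N$. The stabiliser of $V$ rescales each block separately, so
\begin{equation}\label{codim}
\text{the points of type $(F,N)$ have codimension at least $\rk N+c-1$.}
\end{equation}
As the orbit is closed, in \eqref{ss} we can choose $y$ in the relative interior of $F$, with $y_i<b_i$ for $i\notin N$. Also
\eqref{ss} shows that $F$ has no loops, so all $y_i>0$.

Choose a vertex $J$ of $F$. It may be chosen to contain any given index. Put
$$\tilde R=R[z_j \mid j\in J][z_j^{-1}\mid j\in J\setminus N].$$
A block not contained in $N$ meets $J\setminus N$. Hence, for each $i$,
\begin{equation}\label{units}
\text{$\tilde R$ has a unit of weight $e_i$, or of weight $e_i-e_j$ with $j\in J\cap N$,}
\end{equation}
and the first alternative holds if $i\notin N$. So the neighbourhood $\Spec\tilde R[z_i^{-1}\mid i\notin N]_0$ of $x$ is an open
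subset of $\Spec\tilde R_0$. The ring $\tilde R_0$ has basis $\chi^mz^{-m}$, where $m$ runs over the lattice points of
$$\Gamma=\{m\in M_\bR\mid m_i=0\text{ for }i\notin J,\ \ m_j\le0\text{ for }j\in J\cap N\}.$$
The cone $\Gamma$ and the tangent cone of $\Delta_b$ at $y$ have the same image modulo $\langle F\rangle$. Thus
$\Spec\tilde R_0$ is a stable toric variety, associated to the subdivision of $\Gamma$ by the cones $\Gamma\cap\Cone_FP$. We have
$\cI_i=z_i\tilde R_{-e_i}$. For $j\in J\cap N$, the divisor $D_j$ corresponds to the facet $(m_j=0)$ of $\Gamma$.

\begin{defn}
Let $W\subset X$ be the open set of points near which each $\cI_i$ is isomorphic to $\cO_X$ or to $\omega_X$.
\end{defn}

\begin{prop}\label{structure}
\begin{enumerate}
\item The schemes $X$ and $D_i$ are reduced and Cohen--Macaulay.
\item $\tilde R_{-u}=\prod_i(\tilde R_{-e_i})^{u_i}$ for all $u\in\bN^n$.
\item The map $\Sym^r\cI_i\to\cI_i^r$ is an isomorphism for all $r$.
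\item If $\rk N\le1$ then $x\in W$. If $c=1$ then $X$ is smooth at $x$. The complement of $W$ has codimension at least $3$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) follows from the charts, on choosing $J\ni i$.

By Lemma~\ref{roots}(1), each lattice point of $\Gamma\cap\Cone_FP$ is a sum, without cancellation, of roots in this cone. To prove
(2) we may assume by \eqref{units} that $u$ is supported on $J\cap N$. Then $z^u\tilde R_{-u}$ is spanned by the basis elements with
$m_j\le-u_j$ for $j\in J\cap N$. The decomposition into roots shows that these lie in $\prod\cI_j^{u_j}$.

For (3) we may assume $i\in J\cap N$. Grade $\tilde R_0$ by $-m_i$, so that $I=\cI_i$ is the ideal of elements of positive degree.
By Lemma~\ref{roots}, the generators and relations of $\tilde R_0$ have degree $\le1$. Hence $\Sym^r(I/I^2)=I^r/I^{r+1}$. We conclude
as in \cite{V}. The kernel $K_r$ of $\Sym^rI\to I^r$ lies in $I\Sym^rI$, so it is the image of $K_{r+1}$ under the natural map
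$\Sym^{r+1}I\to\Sym^rI$. Iterating, $K_r\subset I^s\Sym^rI$ for all $s$, and $K_r=0$ by the grading.

(4) If $\rk N\le1$ and $i\in N$, choose $J\ni i$. Then $D_i$ is the whole toric boundary, so $\cI_i\cong\omega_X$. Suppose $c=1$. Then
$J\setminus N$ lies in one block. A maximal cone $\Gamma\cap\Cone_FP$ contains all roots supported on $J\setminus N$, and for each
$j\in J\cap N$ it contains a root $e_l-e_j$ with $l\in J\setminus N$. So it equals $\Gamma$, and $X$ is smooth at $x$. The last
assertion now follows from \eqref{codim}.
\end{proof}

\subsection{The torus bundle}

Following Alexeev, we perturb the weight. Let $\hat b=b-\varepsilon(1,\ldots,1)$ with $0<\varepsilon\ll1$, and let
$\overline Y\subset\bE|_{\overline Z}$ be the $\hat b$-semistable locus. It consists of $b$-semistable points. Over a chart as above, it is
the locus where some element of $\tilde R_{-r(1,\ldots,1)}$ with $r>0$ is nonzero. By Proposition~\ref{structure}(2), this means that
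for each $i$ some element of $\tilde R_{-e_i}$ is nonzero. So $\overline Y$ is a $T$-torsor over the blowup
$$\mu\colon\hat X\to X$$
of $\cI_1\cdots\cI_n$. It is the torsor associated to the $n$ Cartier divisors with ideals $\cI_i\cO_{\hat X}$, and the $z_i$ are
their tautological equations.

Let $\hat W=\mu^{-1}W$, and let $Y\subset\overline Y$ be its inverse image. The $T$-scheme $Y$ and the functions $z_i$ on it depend only on
the abstract pair $(X,D_1,\ldots,D_n)$. For a cell $P$ and a parallel class $B$ of $P$, let $H(P,B)\subset\bE|_{O_P}$ be the divisor
$(z_i=0)$, where $i\in B$.

\begin{lem}\label{hyperplanes}
We have $\overline Y\subset\bE|_Z$, and $Y$ contains the locus in $\bE|_Z$ where all $z_i\neq0$. Let $B$ be a parallel class of a cell $P$.
\begin{enumerate}
\item If $b(B)\le1$, a general point of $H(P,B)$ lies in $Y$, and its image in $X$ has $N=B$.
\item If $b(B)>1$, the face $P\cap(x(B)=1)$ is a cell, of which $B$ is a block of rank $1$.
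\end{enumerate}
\end{lem}
\begin{proof}
If $(V,z)\in\overline Y$, then by \eqref{ss} the polytope $P_V$ has no loops and contains a point $y\le\hat b$. So it meets
$\Delta_b^\circ$. Conversely, each cell $P$ contains a point $y$ with $0<y_i<\hat b_i$ for all $i$. So the points with all $z_i\ne0$ are
semistable, and their images in $X$ have $N=\emptyset$.

Write this $y$ as a convex combination of bases, and exchange an element of $B$ into each basis which misses $B$. We obtain
$y'\in P$ with $y'(B)=1$ and $y'_j\le y_j$ for $j\notin B$. Note that a point of $P$ stays in $P$ if its mass on $B$ is redistributed
within $B$. If $b(B)>1$ we can therefore arrange $y'_i<b_i$ for all $i$. The face in (2) has no loops because $B$ is a flat, so it
meets $\Delta_b^\circ$.

If $b(B)\le1$, take suitable points of the segment $[y,y']$ and redistribute. We get two points of $P$ which equal $\hat b$ and $b$
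respectively on $B$, and are smaller than $\hat b$ elsewhere. The first shows that a general point of $H(P,B)$ lies in $\overline Y$. The
second gives an invariant section which is nonzero at this point and divisible by all $z_j$ with $j\notin B$. So the image in $X$ has type
$(F,B)$ for a face $F$ of $P$. It lies in $W$ because $\rk B=1$.
\end{proof}

Thus the projection $\rho\colon\bE|_Z\to Z$ restricts to a smooth surjection $\pi\colon Y\to Z$. For each cell $P$, the scheme
$\hat W_P=\pi^{-1}(Z_P)/T$ is integral.

\begin{lem}\label{H1}
If $P$ is a chamber, then $H^1(\hat W_P,\cO)=0$.
\end{lem}
\begin{proof}
Let $\hat X_P\to X_P$ be the corresponding components of $\hat X$ and $X$. By the charts and \eqref{units}, this map is locally a proper
birational morphism of normal toric varieties. So $R\mu_*\cO_{\hat X_P}=\cO_{X_P}$, and $X_P$ is Cohen--Macaulay. By
Proposition~\ref{structure}(4),
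$$H^1(\hat W_P,\cO)=H^1(W\cap X_P,\cO)=H^1(X_P,\cO).$$
A toric resolution of $Z_P$ induces a resolution $X'$ of $X_P$, and $H^1(X_P,\cO)$ injects into $H^1(X',\cO)$. The smooth proper variety
$X'$ is birational to $\bP(V)$ for $V\in O_P$. Hence $H^1(X',\cO)=0$ (see \cite{CR} for positive characteristic).
\end{proof}

\section{Extension of invariant sections}

The complement of $Y$ in $\bE|_Z$ may contain divisors of the fibres. We show that, for suitable sheaves, invariant sections
cannot have poles along them.

\begin{defn}
An equivariant coherent sheaf $\cF$ on $Z$ is \emph{admissible} if the following holds. Let $F$ be a cell, $B$ a block of $F$ of rank
$1$, and $f\in\cF(U_F)$ a nonzero homogeneous section whose weight $w$ satisfies $w(B)>0$. Then $f|_{U_P}\ne0$ for some cell $P\supset F$
which is not contained in $(x(B)\le1)$.
\end{defn}

\begin{prop}\label{nopoles}
Let $\cF$ be admissible. Suppose given an invariant section $\sigma_F$ of $\pi^*\cF$ over $\pi^{-1}U_F$ for each cell $F$, such that
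$\sigma_F-\sigma_P$ extends to $\rho^{-1}U_P$ whenever $F\subset P$. Then each $\sigma_F$ extends to a section of $\rho^*\cF$ over
$\rho^{-1}U_F$.
\end{prop}
\begin{proof}
The associated points of $\rho^*\cF$ are generic points of sets $\rho^{-1}O_P$, and these lie in $Y$. So extensions are unique. The loci
where the $\sigma_F$ fail to extend glue to a closed invariant set $\Pi\subset\bE|_Z\setminus Y$. Suppose $\Pi\neq\emptyset$.

At a generic point of $\Pi$ the sheaf $\rho^*\cF$ has depth at most $1$. Since $\rho$ is smooth, this point has codimension at most $1$ in
its fibre. By Lemma~\ref{hyperplanes}, every component of $\Pi$ is therefore the closure of some $H(P,B)$.

Among all $(F,B)$ with $H(F,B)\subset\Pi$, choose one with $|B|$ minimal. Then $b(B)>1$ by Lemma~\ref{hyperplanes}(1). Fix $i\in B$. Over
$Z_F$ the equation $z_i=0$ defines a subbundle of $\bE$, and this subbundle lies in $\Pi$. By Lemma~\ref{hyperplanes}(2) we may thus replace $F$ by a
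face, and assume that $B$ is a block of $F$.

Let $Z^-\subset U_F$ be the closed union of the orbits of the cells contained in $(x(B)\le1)$. Put $h=\prod_{j\notin B}z_j$. A component of
$\Pi$ which meets $\rho^{-1}U_F\cap(h\ne0)$ is the closure of some $H(P,B')$ with $P\supset F$ and $B'\subset B$. By minimality $B'=B$. So
$B$ has rank $1$ in $P$, and $O_P\subset Z^-$. Thus, on this open set, $\Pi$ is nonempty, is contained in $(z_i=0)$, and lies over $Z^-$.

Choose a vertex $J\ni i$ of $F$, so that $J\cap B=\{i\}$, and put $L=\cF(U_F)[z_j\mid j\in J][h^{-1}]$. There is a least $l$ with
$z_i^l\sigma_F\in L$, and $l>0$. The class of $z_i^l\sigma_F$ in $L/z_iL$ is nonzero, has weight $le_i$, and is supported over $Z^-$. Multiply
it by a high power of $h$, and take a nonzero coefficient of the resulting polynomial in the $z_j$, $j\in J\setminus\{i\}$. This
coefficient is a homogeneous element of $\cF(U_F)$ supported on $Z^-$, and its weight $w$ has $w(B)=l>0$. This contradicts admissibility.
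\end{proof}

If the weights of $\cF$ lie in $M$, an invariant section of $\rho^*\cF$ has degree $0$ in $z$. In that case the conclusion says that $\sigma_F$
is the pullback of an invariant section of $\cF$.

Let $\cT^i_Z$ denote the cotangent cohomology sheaves of $Z$. Thus $\cT^1_Z$ is the cokernel of $T_G|_Z\to\cHom(\cI_Z,\cO_Z)$, where
$\cI_Z$ is the ideal of $Z$ in $G^\circ$.

\begin{lem}\label{admissible}
The following sheaves are admissible:
\begin{enumerate}
\item $\cO_{Z_P}$, for any cell $P$;
\item $\cQ|_Z$, $T_G|_Z$, and $\cO_Z(1)$ with its weights shifted by $-e_I$, where $|I|=k$;
\item $\cT^1_Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F$ and $B$ be as in the definition. In (1) the weight $w$ lies in $\Cone_FP$, so $P$ itself is the required cell.

The bundles in (2) have bases over $U_F$ of weights $-e_j$, $e_i-e_j$ and $e_J-e_I$ respectively, where $J$ is a vertex of $F$. Each of
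these weights has sum at most $1$ over $B$. So some coefficient of $f$ is a nonzero multiple of $\chi^m$ with $m(B)\ge0$. The cones
$\Cone_FP$ cover $M_\bR$, so one of them contains both $m$ and a vector with positive sum over $B$. Then $\chi^m|_{U_P}\ne0$.

(3) Let $\phi\in\cHom(\cI_Z,\cO_Z)(U_F)$ have weight $m$, and let $P_0$ be the cell such that $m$ is in the relative interior of
$\Cone_FP_0$. If $m(B)>0$ then $P_0\not\subset(x(B)\le1)$. So it suffices to show that, if $\phi$ comes from a vector field
$\theta$ of weight $m$ over $U_{P_0}$, then it comes from a vector field over $U_F$.

We first extend $\theta$. In the coordinates $x_{ij}$, its coefficients have weights $m+\alpha$ with $\alpha$ a root. Choose a chamber $P$ such
that $\Cone_FP$ contains $m+\delta\alpha$ for all small $\delta\ge0$. Then $P\supset P_0$. This cone is defined by inequalities $v(C)\le0$.
Since $m(C)\in\bZ$ and $|\alpha(C)|\le1$, it contains $m+\alpha$. So the restriction $\cO(U_F)\to\cO(U_{P_0})$ is nonzero in weight
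$m+\alpha$, and hence bijective in that weight. Therefore $\theta$ extends. Subtracting it, we may assume $\phi|_{U_{P_0}}=0$, and we claim that
$\phi=0$.

Say that $\phi$ vanishes on a chamber $P$ if all its values vanish on $Z_P$. Let $Q\supset F$ be a wall between chambers $P$ and $P'$, with
$m$ pointing strictly from $P$ to $P'$. We show that if $\phi$ vanishes on $P'$ then it vanishes on $P$. Let $C$ be the block of $Q$ with $m(C)<0$,
and give an element of weight $v$ the degree $v(C)$. Then
$$\cO(U_Q)=\cO(O_Q)[\xi,\xi']/(\xi\xi'),\qquad\deg\xi=1,\quad\deg\xi'=-1,$$
and $Z_{P'}=(\xi=0)$. The ring $\cO(G_Q)$ is generated in degrees $0$ and $\pm1$. This presentation then shows that the ideal of $U_Q$ is
generated in degrees $0$ and $\pm1$ as well. The value of $\phi$ on such a generator has degree $\le0$ and vanishes on $(\xi=0)$, so it is zero.
Hence $\phi$ vanishes on $P$.

Finally, start at a general point of the cone of any chamber containing $F$, and move in the direction $m$. The ray crosses only walls, and
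ends in a cone containing $m$. On that chamber $\phi$ vanishes. Going backwards, $\phi$ vanishes on the first chamber. As $Z$ is reduced,
$\phi=0$.
\end{proof}

\section{Flat deformations of a stable arrangement}

Let $(A,\fm)$ be a local Artin ring with residue field $\kappa$, not necessarily a $\kappa$-algebra. In inductions on its length,
$\epsilon\in\fm$ is a nonzero element with $\fm\epsilon=0$, and a prime denotes reduction to $A'=A/\epsilon A$. Deformations of $Y$ and $Z$, and
maps between them, are always $T$-equivariant.

\begin{lem}\label{blowup}
Let $(\cX,\cD_i)$ be a flat deformation of $(X,D_i)$ over $A$, and $\cJ_i$ the ideal of $\cD_i$. Over $W$, the blowup $\hat\cW$ of
$\cJ_1\cdots\cJ_n$ is a flat deformation of $\hat W$. Hence the Cartier divisors with ideals $\cJ_i\cO_{\hat\cW}$ define a deformation $\cY$ of
$Y$, with functions of weights $e_i$ lifting the $z_i$.
\end{lem}
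\begin{proof}
Work locally on $W$. Each $\cJ_i$ is a flat lifting of $\cI_i$. Since $X$ is Cohen--Macaulay, $\Ext^1(\omega_X,\omega_X)=0$. So those $\cJ_i$
which are not invertible are isomorphic to one another, and $\hat\cW$ is the blowup of any one of them. The map
$\Sym^r\cJ_i\to\cO_\cX$ is injective modulo $\fm$ by Proposition~\ref{structure}(3), so it is injective with flat cokernel. Thus the Rees algebra of
$\cJ_i$ is flat and reduces to that of $\cI_i$.
\end{proof}

\subsection{Deforming the toric variety}

Let $\cF$ be an equivariant coherent sheaf on $Z$ with weights in $M$. The invariant sections of $\pi^*\cF$ form a Zariski sheaf $\cF^\natural$ on
$\hat W$. Those which are locally pulled back from $Z$ form a subsheaf $\cF^\flat$, whose stalk at a point over $O_F$ is $\cF(U_F)^T$. Put
$\cF^\sharp=\cF^\natural/\cF^\flat$. All three functors are exact. Let $\Theta$ be the tangent sheaf of $Z$.

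\begin{lem}\label{theta}
$H^1(\hat W,\Theta^\sharp)=0$.
\end{lem}
\begin{proof}
We have $\cO_{Z_P}^\sharp=\cO_{\hat W_P}/\kappa$, and the constant sheaf $\kappa$ on the irreducible space $\hat W_P$ is flasque. By
Proposition~\ref{nopoles}, $H^0(\hat W_P,\cO)=\kappa$. So $H^0(\cO_{Z_P}^\sharp)=0$ for every cell. By Lemma~\ref{H1},
$H^1(\cO_{Z_P}^\sharp)=0$ for every chamber.

A vector field on $Z$ is a tuple of vector fields on the components which are tangent to the double locus and agree on it. The double locus
restricts to the whole toric boundary of each component, and the logarithmic tangent sheaf of a normal toric variety is trivial. So there is an
exact sequence
$$0\to\Theta\to\bigoplus_{\text{chambers }P}\mathfrak t_P\otimes\cO_{Z_P}\to\bigoplus_{\text{walls }Q}\mathfrak t_Q\otimes\cO_{Z_Q},$$
where $\mathfrak t_P$ is the Lie algebra of the torus of $Z_P$. Apply $\sharp$. The middle term has no $H^1$, and its image in the last term has no $H^0$.
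\end{proof}

\begin{prop}\label{descend}
For any deformation $\cY$ of $Y$ over $A$, there are a deformation $\cZ$ of $Z$ and a morphism $\cY\to\cZ$ lifting $\pi$.
\end{prop}
\begin{proof}
By induction we have $\cY'\to\cZ'$ over $A'$, and this map is smooth. We use the deformation theory of graded algebras \cite{I}. Obstructions lie in the
invariant part of $T^2$, the liftings form a torsor under the invariant part of $T^1$, and both statements are compatible with smooth maps. Here
$\cT^i_Y=\pi^*\cT^i_Z$ for $i=1,2$.

The obstruction to lifting the affine scheme $\cZ'|_{U_F}$ pulls back to the local obstruction to lifting $\cY'$, which is zero. By faithful
flatness, a lifting $\cU_F$ exists. On each invariant affine open subset of $\pi^{-1}U_F$ there is a lifting of $\cY'$ smooth over $\cU_F$, unique
up to isomorphism. The differences between $\cY$ and these liftings define an invariant section $\sigma_F$ of $\pi^*\cT^1_Z$ over $\pi^{-1}U_F$. For
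$F\subset P$, the section $\sigma_F-\sigma_P$ is the pullback of the difference between $\cU_P$ and $\cU_F|_{U_P}$.

By Proposition~\ref{nopoles} and Lemma~\ref{admissible}(3), each $\sigma_F$ is pulled back from $U_F$. So we can change $\cU_F$ to make
$\sigma_F=0$. Now $\cU_F|_{U_P}\cong\cU_P$, and the map $\cY'\to\cZ'$ lifts to $\cY\to\cU_F$ locally on $\pi^{-1}(U_F)/T$.

It remains to glue. Regard $\cO_\cY$ as a sheaf of graded rings on $\hat W$. A local lifting $\cY\to\cU_F$ defines a subsheaf of rings
$\cR\subset\cO_\cY$, whose stalk at a point over $O_P$ is the image of $\cO(\cU_F|_{U_P})$. Two liftings differ by $\epsilon\delta$ for a local section
$\delta$ of $\Theta^\natural$, and they define the same subsheaf exactly when $\delta\in\Theta^\flat$. So these subsheaves form a torsor under
$\Theta^\sharp$. By Lemma~\ref{theta} there is a global one, $\cR$.

Let $\cR_F$ be its stalk at the generic point of $\hat W_F$. The generisation maps $\cR_F\to\cR_P$ lift the open immersions $U_P\subset U_F$ compatibly, so
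the schemes $\Spec\cR_F$ glue to a deformation $\cZ$. The stalk of $\cR$ at any point over $O_F$ maps isomorphically to $\cR_F$. Hence the inclusion
$\cR\subset\cO_\cY$ defines the morphism $\cY\to\cZ$.
\end{proof}

\subsection{Deforming the embedding}

\begin{prop}\label{existence}
Every flat deformation $(\cX,\cD_i)$ of $(X,D_i)$ over $A$ is induced by a point of $\oM_b(A)$ lifting $[Z_b]$.
\end{prop}
\begin{proof}
Let $\cY\to\cZ$ and $z=(z_1,\ldots,z_n)$ be given by Lemma~\ref{blowup} and Proposition~\ref{descend}. We first lift $Z\subset G$ to a map $\cZ\to G_A$
such that $z$ is a section of the pullback of $\cS$ to $\cY$. Suppose this is done over $A'$. Over each $U_F$, choose an equivariant lifting to $A$ by lifting
the coordinates $x_{ij}$. The image of $z$ in the pullback of $\cQ$ is $\epsilon\sigma_F$, where $\sigma_F$ is an invariant section of $\pi^*\cQ$. A change of
lifting adds to $\sigma_F$ an arbitrary element of
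$$\cHom(\cS,\cQ)(U_F)^T=H^0(\rho^{-1}U_F,\rho^*\cQ)^T.$$
By Proposition~\ref{nopoles}, $\sigma_F$ lies in this space. So over each $U_F$ there is a unique lifting with $\sigma_F=0$, and these liftings glue. The maps
$\cZ\to G_A^\circ$ and $\cY\to\bE|_\cZ$ are a closed and an open immersion respectively, because they are so modulo $\fm$ and the schemes are flat.

Next we compactify $\cZ$. Let $a\in r\Delta_b\cap\bZ^n$. A section of $\cO_Z(r)$ of weight $a$ can be nonzero on a chamber $P$ only if $a/r$ satisfies the
inequalities of the walls of $P$. Since $\Delta_b$ is convex, this means $a/r\in P$. The chambers containing $a/r$ are connected through walls containing
$a/r$. So $H^0(Z,\cO(r))_a$ has dimension $1$, and by \cite{W} it is spanned by a Pl\"ucker monomial. This monomial lifts, so it is a free generator of the
$A$-module $H^0(\cZ,\cO(r))_a$. The sum of these modules is a flat quotient of the ring of $G_b\otimes A$. It defines a point $[\cZ_b]\in\oM_b(A)$ with
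$\cZ_b\cap G_A^\circ=\cZ$.

Let $(\cX^\dagger,\cD_i^\dagger)$ be the associated family. The inclusion $\cY\subset\bE|_\cZ$ induces a map $\hat\cW\to\cX^\dagger$ which lifts $\mu$ and sends
$(z_i=0)$ into $\cD_i^\dagger$. By flatness it identifies $(\cX,\cD_i)$ with $(\cX^\dagger,\cD^\dagger_i)$ over the open set where all $D_i$ are Cartier. The
complement of this set has codimension at least $2$ and $X$ is $S_2$, so the isomorphism extends to $\cX\cong\cX^\dagger$. It matches $\cD_i$ with
$\cD_i^\dagger$, because these schemes have no embedded points.
\end{proof}

\begin{prop}\label{uniqueness}
Let $g$ be an isomorphism between the families of pairs associated to two points of $\oM_b(A)$. Then the points are equal and $g$ is the identity.
\end{prop}
\begin{proof}
For the family associated to $\cZ_b$, put $\cZ=\cZ_b\cap G_A^\circ$. The scheme $\cY$ of Lemma~\ref{blowup} is the open subscheme of $\bE|_\cZ$ with support $Y$.
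Indeed, on this open subscheme $\cJ_i$ generates the ideal $(z_i)$ by Nakayama's lemma, and the resulting map to $\cY$ is an isomorphism by flatness. So $g$ gives
two equivariant maps $\pi_1,\pi_2\colon\cY\to G_A$, such that $z$ is a section of both $\pi_1^*\cS$ and $\pi_2^*\cS$. The map $\pi_1$ determines $\cZ$, its
closure $\cZ_b$, and the embedding of $\cX$ in $\cZ_b$. So it suffices to prove $\pi_1=\pi_2$.

Suppose first that $A=\kappa$. Since $\omega_Z\cong\cO_Z$ and $\omega_{\bE/G}$ is the pullback of $\cO(1)$, there are equivariant isomorphisms
$\pi_1^*\cO(1)\cong\omega_Y\cong\pi_2^*\cO(1)$. So $\pi_2^*p_I$ is a section of $\pi_1^*\cO(1)$ of weight $e_I$. By Proposition~\ref{nopoles} and
Lemma~\ref{admissible}(2), it is pulled back under $\pi_1$. Hence $\pi_2$ is constant on each fibre $\pi_1^{-1}(V)$. Its value contains all the vectors $z$ in
this fibre, and these are dense in $V$. So the value is $V$.

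In general we may assume $\pi_1=\pi_2$ over $A'$. The difference is an invariant section $\delta$ of $\pi^*T_G=\pi^*\cHom(\cS,\cQ)$ with $\delta(z)=0$. Again
$\delta$ is pulled back from $Z$, so $\delta=0$.
\end{proof}

\section{Deformations with non-flat boundary}

We now work over $\bC$. Consider an object of $\cK_b$ over a local base, whose special fibre is a stable arrangement $(X,D_i)$. We say that $\cD_i$
\emph{lifts flatly} at a point $x\in X$ if it is flat there and its scheme-theoretic special fibre is $D_i$. For stable pairs in general this can fail, as Hassett
first observed (see \cite[Ch.~2]{Ko2}).

\subsection{Reduction to surface singularities}

\begin{lem}\label{germs}
Let $x$ be a singular point of $X$ of codimension $2$ such that $B=\{i\mid x\in D_i\}$ is nonempty. Then $B$ is light, and the completion of $X$ at $x$ is one of the
following.
\begin{enumerate}
\item[\rm(I)] The union $(uv=0)$ of two planes in the space with coordinates $u,p,v$. Each $D_i$ is Cartier.
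\item[\rm(II)] The chain $(uq=uv=pv=0)$ of three planes in the space with coordinates $u,p,q,v$. Here $b(B)=1$ and $\cI_i\cong\omega_X\cong(p,q)$ for $i\in B$.
\end{enumerate}
In both cases each $D_i$ with $i\in B$ is a node. It has one branch in the $(u,p)$-plane and one in the plane containing the $v$-axis, both transverse to the
double locus.
\end{lem}
\begin{proof}
Let $(F,B)$ be the type of a general closed point of the closure of $x$, and let $y$ be as in Section~\ref{local}. By \eqref{codim} and
Proposition~\ref{structure}(4), $\rk B=1$ and $c=2$. So $b(B)=y(B)\le1$. Let $C$ be the complement of a block disjoint from $B$, and $r=\rk C$. The vector $z$ vanishes
on $B$ but not on $C$, so $r\ge2$. Neither $C$ nor its complement is contained in $B$, so \eqref{light} follows from $y(C)=r$.

Choose $J$ containing a given $i\in B$. Then $\Gamma$ is a half-space and $D_i$ is the toric boundary. If $B$ is not a block, $\Gamma$ is cut in two by a
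hyperplane, giving (I). If $B$ is a block, then $b(B)=1$. Modulo $\langle F\rangle$, the cone $\Gamma$ is then a half-plane, and the roots in it are $(1,0)$, $(1,1)$,
$(0,1)$ and $(-1,0)$. The subdivision uses one or both of the interior rays, giving (I) or (II).
\end{proof}

\begin{lem}\label{reduction}
Over an Artin base, if $\cD_i$ lifts flatly at all points of types {\rm(I)} and {\rm(II)}, then it lifts flatly everywhere.
\end{lem}
\begin{proof}
It also lifts flatly at smooth points of $X$, by K-flatness. So it does so on an open set $j\colon U\subset X$ whose complement has codimension at least $3$. By
Proposition~\ref{structure}(1), $\cI_i$ is a maximal Cohen--Macaulay sheaf, so $j_*j^*\cI_i=\cI_i$ and $R^1j_*j^*\cI_i=0$. By induction on the length of the base, the
ideal $\cJ_i=j_*j^*\cJ_i$ of $\cD_i$ has reduction $\cI_i$. Hence $\cO_\cX/\cJ_i$ is flat.
\end{proof}

\begin{prop}\label{infinitesimal}
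Suppose that every light set has at most one element. Then over an Artin base every $\cD_i$ lifts flatly.
\end{prop}
\begin{proof}
Localise at a point of type (I) or (II). Only one divisor $D_i$ passes through it. Let $U_A$ be the punctured spectrum of $\cX$ and $U$ its special fibre. Consider the line
bundle $\cO(\cD_i)$ on $U_A$ in case (I), and $\omega_{\cX/A}(\cD_i)$ in case (II), where $b_i=1$. It is trivial on $U$, and it is torsion because
$K_{\cX/A}+b_i\cD_i$ is $\bQ$-Cartier. Units on $U$ extend to $X$ and therefore lift. So the kernel of $\Pic U_A\to\Pic U$ is $H^1(U,1+\fm\cO_\cX)$, which the logarithm
identifies with a $\bQ$-vector space. Hence the line bundle is trivial, and $\cJ_i$ is isomorphic to $\cO_\cX$ or $\omega_{\cX/A}$. Its reduction is then $S_2$, so it equals
$\cI_i$. Now apply Lemma~\ref{reduction}.
\end{proof}

\subsection{One-parameter families}

Let $A=\kappa(x)[[t]]$. A deformation over $A$ of a singularity of type (I) has an equation $uv=f(p)$ with $f\in tA[[p]]$. A \emph{left branch} is a closed subscheme $L$, smooth over
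$A$, whose special fibre is a smooth curve in $(v=0)$ transverse to the double curve. Then $L\cong\Spec A[[u]]$, and $p|_L=\psi(u)$ for a power series $\psi$. Put
$\zeta(L)=\psi(0)\in tA$. Define right branches $R$ and $\zeta(R)$ by exchanging $u$ and $v$.

\begin{lem}\label{cartier}
Let $L_\alpha$ be left branches and $R_\beta$ right branches. A divisor $\sum a_\alpha L_\alpha+\sum a'_\beta R_\beta$ with integer coefficients is Cartier if and only if
$$\textstyle\sum a_\alpha[\zeta(L_\alpha)]=\sum a'_\beta[\zeta(R_\beta)]$$
in the free abelian group on the set $tA$.
\end{lem}
\begin{proof}
For a root $\zeta$ of $f$, put $L_\zeta=(v=0,\,p=\zeta)$ and $R_\zeta=(u=0,\,p=\zeta)$. If $\zeta=\zeta(L)$, then $f(\zeta)=0$ and the divisor of $p-\psi(u)$ is $L+R_\zeta$.
So $L\sim L_\zeta\sim-R_\zeta$, and similarly for right branches. The given divisor is thus linearly equivalent to $\sum c_\zeta L_\zeta$, where $\sum c_\zeta[\zeta]$ is the
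difference of the two sides.

Suppose that $\sum c_\zeta L_\zeta$ is Cartier. Add multiples of the principal divisors $L_\zeta+R_\zeta$ to make it effective. Its ideal is extended from an ideal of
$A[[p]][u,v]/(uv-f)$ which is homogeneous for $\deg u=1$, $\deg v=-1$. Being principal, it has a generator $u^jg(p)$ or $v^jg(p)$. Here $j=0$, since the divisor contains no
component of the special fibre. So $L_\zeta$ and $R_\zeta$ have the same multiplicity, and $c_\zeta=0$.
\end{proof}

\begin{prop}\label{onepar}
Suppose that no light set contains two disjoint nonempty subsets of the same weight. Then over $\bC[[t]]$ every $\cD_i$ lifts flatly at all points of types {\rm(I)} and {\rm(II)}.
\end{prop}
\begin{proof}
Complete $\cX$ at such a point $x$. Let $B'\subset B$ be the set of $i$ for which $\cD_i$ does not lift flatly, and suppose $B'\ne\emptyset$. The special fibre of the $S_2$-hull of
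$\cD_i$ is reduced, and finite and birational over the node $D_i$. If it is $D_i$, then $\cD_i$ lifts flatly. So for $i\in B'$ it is the normalisation, and $\cD_i=L_i+R_i$, where
$L_i$ and $R_i$ are smooth over $A$ and lift the two branches.

\emph{Type} (I). The divisors $K_\cX$ and $\cD_i$ for $i\notin B'$ are Cartier. By Lemma~\ref{cartier},
$$\textstyle\sum_{B'}b_i[\zeta(L_i)]=\sum_{B'}b_i[\zeta(R_i)].$$
For each $\zeta$, the sets $\{i\mid\zeta(L_i)=\zeta\ne\zeta(R_i)\}$ and $\{i\mid\zeta(L_i)\ne\zeta=\zeta(R_i)\}$ are disjoint subsets of $B$ of the same weight. So they are empty. Hence
each $L_i+R_i$ is Cartier, a contradiction.

\emph{Type} (II). By the Hilbert--Burch theorem, $\cX$ is defined by the $2\times2$ minors of a matrix
$$\begin{pmatrix}u&p&g\\ f&q&v\end{pmatrix},\qquad f,g\in tA[[u,p,q,v]].$$
Let $\cD_0=(p=q=0)$. Flat liftings of $\omega_X$ are unique, so $\cD_0\sim-K_\cX\sim\cD_i$ for $i\in B\setminus B'$. As $b(B)=1$, a positive multiple of
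$\sum_{B'}b_i(\cD_i-\cD_0)$ is the divisor of a rational function $h$.

Define $\hat\cX\subset\cX\times\bP^1_s$ by requiring the second row to be $s$ times the first. It is flat over $A$, and its special fibre $\hat X$ is obtained by blowing up the middle
plane at $x$. Let $E$ be the exceptional curve. The surface $\hat X$ is smooth along $E$, except for points of type (I) at $s=0$ and $s=\infty$. The inverse image $\hat\cD_0$ of $\cD_0$ is
Cartier, and its special fibre contains $E$ with multiplicity $1$. The map $\hat\cX\to\cX$ has an exceptional divisor only if the matrix vanishes at an $A$-point. That divisor is then
$\cE=\bP^1_A$, with special fibre $E$.

Let $\sigma$ be the $A$-point $(u=0)$ of $L_i\cong\Spec A[[u]]$. The strict transform $\hat L_i$ is the blowup of the ideal $(u,f(\sigma))$. If $f(\sigma)=0$, it is a branch at $s=0$.
Otherwise we call $L_i$ \emph{long}. Then the special fibre of $\hat L_i$ is reduced and contains $E$, so $\hat L_i$ is Cartier at $s=0$ and is a branch at $s=\infty$. The same
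applies to $R_i$, with $v,g$ in place of $u,f$.

We claim that if some $L_i$ is long, then no $R_j$ is long and $\cE$ does not exist. On a long $L_i$ we have $uq=fp$ and $uv=fg$, and $u$ does not divide $f$. So $u$ divides $p$ and $g$, and
$f$ divides $q$ and $v$. Thus at $\sigma$ the first row vanishes and the second is divisible by $f(\sigma)$. If the claim fails, there is likewise an $A$-point $\tau$ at which the second row
vanishes and the first is divisible by $g(\tau)$. The points $\sigma$ and $\tau$ are congruent modulo the ideal $\mathfrak a=(f(\sigma),g(\tau))$. Since $t$ divides $f$ and $g$, both
$f(\sigma)=f(\sigma)-f(\tau)$ and $g(\tau)=g(\tau)-g(\sigma)$ lie in $t\mathfrak a$. So $\mathfrak a=0$, a contradiction. This proves the claim.

The divisor of $h$ on $\hat\cX$ is a positive multiple of
$$\textstyle\sum_{B'}b_i(\hat L_i+\hat R_i)+a\cE-b(B')\hat\cD_0,$$
where $a\in\bQ$, and $a=0$ if $\cE$ does not exist. The function $h$ is a unit on the middle plane away from $x$, hence on the whole plane. So its order along $E$ is zero. This says that
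$$\textstyle\sum_{B'}b_il_i+a=b(B'),$$
where $l_i$ is the number of long branches of $\cD_i$.

If there are no long branches, then $a=b(B')>0$. Lemma~\ref{cartier} at $s=0$ gives $\zeta(\hat L_i)=\zeta(\cE)$ for all $i\in B'$, and similarly at $s=\infty$. So
$\hat L_i+\cE+\hat R_i$ is Cartier. If instead some branch is long, say a left one, the claim and the displayed equation show that all $L_i$ are long and no $R_i$ is. The argument for
type (I), applied at $s=\infty$, shows that $\hat L_i+\hat R_i$ is Cartier.

In both cases we have a Cartier divisor on $\hat\cX$ which contains the strict transform of $\cD_i$, and whose special fibre has ideal $\cI_i\cO_{\hat X}\cong\cO_{\hat X}(1)$. This
sheaf is a quotient of $\cO(1)$ on $X\times\bP^1$, so its $H^1$ vanishes. Also $H^0(\cO_{\hat\cX})=\cO_\cX$. Hence every element of $\cI_i$ lifts to a function on $\cX$ vanishing on $\cD_i$.
So $\cD_i$ lifts flatly, a contradiction.
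\end{proof}

\subsection{Construction of non-flat deformations}

\begin{prop}\label{examples}
Let $B$ be a light set.
\begin{enumerate}
\item If $B=I\sqcup I'$ with $b(I)=b(I')>0$, then the image of $\iota$ is not open.
\item If $B$ has two elements, then $\iota$ is not surjective on some tangent space.
\end{enumerate}
\end{prop}
\begin{proof}
Let $C$ and $r$ be as in \eqref{light}. Choose linear forms $\ell_j=\ell_j'+\ell_j''$ on $\bC^r\oplus\bC^{k-r}$ for $j\in[n]$, general subject to being equal for $j\in B$. Define
$V_+\subset\bC^n$ as the image of the map given by these forms after deleting $\ell_j''$ for $j\in C$. Define $V_-$ by deleting $\ell_j'$ for $j\notin C$, and $V_0$ by making both deletions.
Then $V_0$ lies in the orbit closures of $V_+$ and $V_-$.

The polytopes of $V_+$, $V_-$ and $V_0$ are cut out of the hypersimplex by $x(B)\le1$ together with $x(C)\le r$, $x(C)\ge r$ and $x(C)=r$ respectively. We have $x(B)<1$ on $\Delta_b^\circ$, and
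$(x(C)=r)$ meets $\Delta_b^\circ$. So the three orbits define a point of $\oM_b$. The pair has two components $X_+$ and $X_-$. Write $D_j=D_j^++D_j^-$ accordingly. The divisors $D_j$ with
$j\in B$ coincide. Small perturbations of the forms also define points of $\oM_b$.

Let $B_0\subset B$ be a parallel class of $V_0$, possibly after perturbation, and let $i\in B_0$. By Lemma~\ref{hyperplanes}(1), there is a point of $X_+\cap X_-$ with $N=B_0$. There $\Gamma$ is a
half-space cut in two. Hence
\begin{equation}\label{point}
\text{there is a point of type (I) on $D_i$ which lies on no $D_j$ with $j\notin B_0$.}
\end{equation}

(1) Replace $\ell_j$ by $\ell_j+t\ell$ for $j\in I'$, where $\ell$ is general. We get a family of stable arrangements over a smooth curve. Let $\cD_I$ and $\cD_{I'}$ be the common values of the
$\cD_j$ for $j\in I$ and $j\in I'$. Define a new marking by
$$\tilde\cD_j=\cD_I^++\cD_{I'}^-\quad(j\in I),\qquad\tilde\cD_j=\cD_{I'}^++\cD_I^-\quad(j\in I'),$$
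leaving the other divisors alone. Neither $\sum b_j\cD_j$ nor the fibre at $t=0$ has changed. So this is a curve in $\cK_b$ through a point of $\oM_b$. For general $t$, the sets $I$ and $I'$ are
distinct parallel classes of $V_0$, because $r\ge2$. By \eqref{point}, for $i\in I$ there is a point of type (I) at which $\tilde D_i$ has just one branch. By Lemma~\ref{germs}, this fibre is not a
stable arrangement.

(2) Let $B=\{i,j\}$ and choose $l\in C\setminus B$. There is a unit of weight $e_i-e_l$ on $Z$. Its product with $z_l/z_i$ is a rational function $g$ on $X$ with divisor $D_l-D_i$. Work over
$\bC[\epsilon]/(\epsilon^2)$. For $\lambda\in\bC$, multiplying the ideal of $D_i^+\subset X_+$ by $1+\lambda\epsilon g$ gives a flat deformation $D^+(\lambda)$ of $D_i^+$. On the trivial
deformation of $X$, put
$$\cD_i=D^+(b_j)+D_i^-,\qquad\cD_j=D^+(-b_i)+D_i^-,$$
and keep the other divisors constant. These divisors are K-flat, and their weighted sum is constant. So we have a tangent vector to $\cK_b$.

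At the point \eqref{point} we may write $D_i=(p=0)$ and $g=w/p$, with $w$ a unit. If $\cD_i$ were flat it would have an equation $p+\epsilon h$. The function $h$ would equal $b_jw$ on one branch
of $D_i$ and $0$ on the other, which is impossible. So the vector is not tangent to $\oM_b$.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
(1) Let $\Omega\to S\times\oM_b$ be the scheme of isomorphisms between $(\cX,\cD_i)$ and $(\cX^u,\cD_i^u)$. It is locally of finite type over $S$, and its image in $S$ is $S^0$. By
Propositions~\ref{existence} and~\ref{uniqueness}, the map $\Omega\to S$ has the unique lifting property for local Artin rings with algebraically closed residue field. So it is \'etale. By
Proposition~\ref{uniqueness} it is injective on geometric points. Hence it is an open immersion, which is the assertion.

(2) By the uniqueness in (1), $\iota$ is a monomorphism. It is proper because $\oM_b$ is projective and $\cK_b$ is separated. So it is a closed immersion.

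(3) A subset of a light set is light, so the condition is necessary by Proposition~\ref{examples}(1). Suppose that it holds, and consider a morphism $\Spec\bC[[t]]\to\cK_b$ whose closed point maps
into $\oM_b$. By Proposition~\ref{onepar} and Lemma~\ref{reduction}, the induced family over $\bC[t]/(t^r)$ has flat divisors for every $r$. By (1), each of these families comes from $\oM_b$. By (2), the whole
morphism factors through $\oM_b$. Since $\cK_b$ is of finite type, the closed image of $\iota$ is also open.

(4) The condition is necessary by Proposition~\ref{examples}(2). If it holds, then $\iota$ is formally \'etale by Proposition~\ref{infinitesimal} and (1). So it is an open immersion.
\end{proof}

\begin{rem}
Parts (2)--(4) are proved only in characteristic $0$, where Koll\'ar's stack is available. The theorem concerns the connected components of $\cK_b$ which meet $\oM_b$. It does not say that $\oM_b$ is
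connected, or that $\cK_b$ has no other components. For the exceptional weights in (3) we do not classify the additional pairs.
\end{rem}

\begin{thebibliography}{GGMS}

\bibitem[A1]{A1} V.~Alexeev, Complete moduli in the presence of semiabelian group action, Ann. of Math. (2) 155 (2002), 611--708.

\bibitem[A2]{A2} V.~Alexeev, Weighted grassmannians and stable hyperplane arrangements, arXiv:0806.0881.

\bibitem[A3]{A3} V.~Alexeev, \emph{Moduli of weighted hyperplane arrangements}, Advanced Courses in Mathematics CRM Barcelona, Birkh\"auser, 2015.

\bibitem[AC]{AC} K.~Altmann and J.~A.~Christophersen, Cotangent cohomology of Stanley--Reisner rings, Manuscripta Math. 115 (2004), 361--378.

\bibitem[CR]{CR} A.~Chatzistamatiou and K.~R\"ulling, Higher direct images of the structure sheaf in positive characteristic, Algebra Number Theory 5 (2011), 693--775.

\bibitem[GGMS]{GGMS} I.~Gelfand, M.~Goresky, R.~MacPherson and V.~Serganova, Combinatorial geometries, convex polyhedra, and Schubert cells, Adv. Math. 63 (1987), 301--316.

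\bibitem[H]{H} P.~Hacking, Compact moduli of hyperplane arrangements, arXiv:math/0310479.

\bibitem[HKT]{HKT} P.~Hacking, S.~Keel and J.~Tevelev, Compactification of the moduli space of hyperplane arrangements, J. Algebraic Geom. 15 (2006), 657--680.

\bibitem[Ho]{Ho} E.~Horikawa, On deformations of holomorphic maps III, Math. Ann. 222 (1976), 275--282.

\bibitem[I]{I} L.~Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.

\bibitem[Kap]{Kap} M.~Kapranov, Chow quotients of Grassmannians I, Adv. Soviet Math. 16, Part 2 (1993), 29--110.

\bibitem[Kaw]{Kaw} M.~Kawakita, Inversion of adjunction on log canonicity, Invent. Math. 167 (2007), 129--133.

\bibitem[Ko1]{Ko1} J.~Koll\'ar, Families of divisors, arXiv:1910.00937.

\bibitem[Ko2]{Ko2} J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge University Press, 2023.

\bibitem[L]{L} L.~Lafforgue, \emph{Chirurgie des grassmanniennes}, CRM Monograph Series 19, Amer. Math. Soc., 2003.

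\bibitem[PS]{PS} I.~Peeva and M.~Stillman, Toric Hilbert schemes, Duke Math. J. 111 (2002), 419--449.

\bibitem[V]{V} G.~Valla, On the symmetric and Rees algebras of an ideal, Manuscripta Math. 30 (1980), 239--255.

\bibitem[W]{W} N.~White, The basis monomial ring of a matroid, Adv. Math. 24 (1977), 292--297.

\end{thebibliography}

\end{document}
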